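\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,geometry}
\usepackage[colorlinks]{hyperref}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\T{\mathbb{T}}
\newcommand\Z{\mathbb{Z}}
\newcommand\cM{\mathcal{M}}
\newcommand\cC{\mathcal{C}}
\newcommand\loc{\mathrm{loc}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\avg}{avg}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title[The sharp Sobolev threshold for logNLS]{On the sharp Sobolev threshold for the logarithmic Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

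\begin{document}

\begin{abstract}
We determine which Sobolev regularities are propagated by the logarithmic Schr\"odinger equation on $\R^d$ and $\T^d$, in every dimension. For $0\le s<\frac72$, each datum in $H^s$ generates a solution which stays in $H^s$ for all times and depends continuously on the datum. No symmetry, no decay and no condition on the zero set is required. In particular, $H^3$ regularity is always preserved. The threshold is sharp, as $H^{7/2}$ regularity can be lost instantaneously from smooth data. In dimension one, this loss occurs for every datum with a simple zero and for every nonzero odd datum.
\end{abstract}

\maketitle

\section{Introduction}

We study the logarithmic Schr\"odinger equation
\begin{equation}\label{logNLS}\tag{logNLS}
 i\partial_t u+\Delta u=\lambda u\log|u|^2,\qquad u(0)=\varphi,
\end{equation}
where $t\in\R$, $x\in\Omega$ with $\Omega=\R^d$ or $\T^d$, $d\ge1$, and $\lambda\neq0$ has either sign. The flow conserves the mass $\int_\Omega|u|^2$. It also ignores the size of the datum: for $\kappa>0$, the solution issued from $\kappa\varphi$ is $\kappa e^{-2i\lambda t\log\kappa}u$. \medskip

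The model is due to \textsc{Bia{\l}ynicki-Birula} and \textsc{Mycielski}~\cite{BBM}, and its Cauchy theory starts with \textsc{Cazenave} and \textsc{Haraux}~\cite{CH}. Global solutions exist for all data in $H^1$ by the work of \textsc{Hayashi} and \textsc{Ozawa}~\cite{HO}, and \textsc{Carles}, \textsc{Hayashi} and \textsc{Ozawa}~\cite{CHO} treated $H^s$ for $0\le s\le1$. Trading two space derivatives for one time derivative, as \textsc{Kato}~\cite{Kato} did for power nonlinearities, one reaches $H^2$. On $\R^d$ this was carried out by \textsc{Carles} and \textsc{Gallagher}~\cite{CG} for data with some decay, and in \cite{HO} under the condition $\varphi\log|\varphi|^2\in L^2$. \medskip

Beyond $H^2$, one faces the singularity of $z\mapsto z\log|z|^2$ at the origin. Whether $H^3$ regularity persists, even for a short time, is asked in \cite[Remark 2.5]{Carles} and in \cite{CHO}, and the numerical tests reported in \cite[Remark 2.1]{BCST} suggested a negative answer. The closest work to ours is that of \textsc{Chauleur} and \textsc{Ferriere}~\cite{CF}, on odd solutions in dimension one. They prove that $H^s$ regularity is lost at once for $s>\frac72$ if $\varphi'(0)\ne0$. They also prove that $H^3$ regularity persists for a short time on an interval with Neumann conditions, if the origin is a simple zero of $\varphi$ and its only zero. We know of no earlier result above $H^2$ which allows an arbitrary zero set. \medskip

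A parallel question concerns the nonlinearity $|u|^{p-1}u$, where $p>1$ is not an odd integer. \textsc{Pineau} and \textsc{Taylor}~\cite{PT} showed that, above the scaling exponent, local well-posedness holds in $H^s(\R^d)$ for $0<s<\min(p+\frac52,2p+1)$ and fails for $s\ge p+\frac52$. When $d=1$ they replace $2p+1$ by $3p$. These results do not apply to \eqref{logNLS}. Formally setting $p=1$ in them gives propagation for $s<3$ and failure for $s\ge\frac72$, with a gap in between. \medskip

In this article we show that \eqref{logNLS} propagates $H^s$ regularity, for all data and all times, exactly when $s<\frac72$. From \cite{Kato,PT} we borrow the principle of measuring regularity through time increments near the characteristic paraboloid, and through ellipticity away from it. As in \cite{PT}, we also use the observation of \textsc{Bourdaud} and \textsc{Meyer}~\cite{BM} and \textsc{Oswald}~\cite{Oswald} that the singularity created by a simple zero costs half a derivative less in $L^2$ than in $L^\infty$. These ideas lead to the exponent $3$. The last half derivative comes from a new estimate, which exploits the fact that $\partial_tu$ cannot be large near a zero of $u$ unless some $\partial_j^2u$ is large too. \medskip

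The results are stated in Section~\ref{sec:main}, and the negative ones are proved in Section~\ref{sec:loss}. Section~\ref{sec:toy} establishes the new estimate, starting from a polynomial model. Section~\ref{sec:prelim} collects bounds on the nonlinearity and introduces a gauge which removes the need for decay. The propagation theorem is proved in Section~\ref{sec:energy}, and Section~\ref{sec:conclusion} lists some remaining questions.

\section{Functional setting and main results}\label{sec:main}

\subsection{Notations}

Functions on $\T^d=\R^d/\Z^d$ are viewed as periodic functions, and convolutions are always taken over $\R^d$. The norm of $L^2(\Omega)$ is written $\|\cdot\|$. We set $x=(x_1,x')$, the variable $x'$ being absent if $d=1$. We write $Q_r(x)=x+[-\frac r2,\frac r2]^d$, and $\avg_Q$ for the mean value over $Q$. From Section~\ref{sec:toy} on, the constants implicit in $\lesssim$ depend only on $d$, $\lambda$ and the exponents involved.

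Outside Section~\ref{sec:loss}, the letters $r,r',r_0,\rho$ denote numbers of the form $2^{-k}$ with $k\ge0$ an integer. Let $S_r$ be the Fourier projection onto $\{|\xi|\le1/r\}$ and $\Pi_r=S_r-S_{2r}$. For $s>0$, the Besov space $B^s=B^s_{2,\infty}(\Omega)$ has norm
\[ \|h\|_{B^s}=\|h\|+\sup_r r^{-s}\|\Pi_rh\|. \]
We use the differences and averages
\begin{gather*}
 D_rh(t)=h(t)-h(t-r^2),\qquad E_{j,r}h(x)=h(x+re_j)-2h(x)+h(x-re_j),\\
 \cM_{j,r}h(x)=\frac1r\int_0^rh(x+ye_j)\dd y,
\end{gather*}
and we omit the index $j$ when $j=1$. Plancherel's theorem gives $\|\Pi_rh\|\lesssim\sum_j\|E_{j,r}h\|$. Since $\cM_{j,r}h$ is the mean of $1/\rho$ translates of $\cM_{j,\rho r}h$, expanding its square and dropping the cross terms yields
\begin{equation}\label{eq:bernstein}
 \|\cM_{j,\rho r}h\|\le\rho^{-1/2}\|\cM_{j,r}h\|\qquad\text{if }h\ge0.
\end{equation}
Finally, for $a,b\in\C$ we define
\[ F(a)=a\log|a|^2,\qquad \Theta(a,b)=\frac{|b|^2}{|a|+|b|}, \]
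with $F(0)=\Theta(0,0)=0$. The function $\Theta$ is homogeneous of degree one, $1$-Lipschitz in each variable, nonincreasing in $|a|$ and nondecreasing in $|b|$. Moreover $\Theta(a,b)\lesssim\sum_k\Theta(a,b_k)$ whenever $|b|\lesssim|b_1|+\dots+|b_n|$, and
\begin{equation}\label{eq:theta}
 \Theta(a,b)\le|a|^{-\gamma}|b|^{1+\gamma}\qquad\text{for }0\le\gamma\le1.
\end{equation}

\subsection{Background on logarithmic Schr\"odinger equations}

We rely on the following Cauchy theory, see \cite[Theorem 1.1]{HO} and \cite[Theorems 1.1, 2.2 and 2.3]{CHO}.

\begin{theorem}[\cite{HO,CHO}]\label{th:cauchy}
For $\varphi\in H^1(\Omega)$ there is a unique $u\in\cC(\R;H^1(\Omega))$ with $u(0)=\varphi$ which solves \eqref{logNLS} in $H^{-1}_{\loc}$. The maps $\Phi_t:\varphi\mapsto u(t)$ extend uniquely to a continuous flow on $L^2(\Omega)$, whose trajectories are distributional solutions, and
\begin{equation}\label{eq:lip}
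 \|\Phi_t\varphi-\Phi_t\psi\|\le e^{2|\lambda t|}\|\varphi-\psi\|.
\end{equation}
\end{theorem}

Taking $\psi=0$, and then taking for $\psi$ a translate of $\varphi$, we get $\|\Phi_t\varphi\|_{H^1}\le e^{2|\lambda t|}\|\varphi\|_{H^1}$. We shall also need some pointwise inequalities.

\begin{lemma}
For $a,b\in\C$ and $0<\epsilon<1$,
\begin{gather}
 \big|\Im\big((F(a)-F(b))\overline{(a-b)}\big)\big|\le2|a-b|^2,\label{eq:F0}\\
 |F(a+b)+F(a-b)-2F(a)|\lesssim\Theta(a,b),\label{eq:F1}\\
 |F(a)-F(a-b)-2b\log(|a|+|b|)|\lesssim|b|,\label{eq:F2}\\
 |F(a)-F(b)|\lesssim_\epsilon|a-b|^{1-\epsilon}(1+|a|+|b|)^{\epsilon(1+2/d)}.\label{eq:F3}
\end{gather}
\end{lemma}

\begin{proof}
The first one is \cite[Lemme 1.1.1]{CH}. Both sides of \eqref{eq:F1} and \eqref{eq:F2} are homogeneous of degree one in $(a,b)$, so we may assume $|a|+|b|=1$. If $|b|\le\frac14$ we use Taylor's formula, $F$ being smooth on $\{|z|\ge\frac12\}$. If $|b|>\frac14$, the left-hand sides are bounded and the right-hand sides are bounded from below. Lastly, with $N=|a|+|a-b|$, inequality \eqref{eq:F2} gives $|F(a)-F(b)|\lesssim|a-b|^{1-\epsilon}N^\epsilon(1+|\log N|)$, and \eqref{eq:F3} follows.
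\end{proof}

\subsection{Main results}

We first describe the obstruction. It is local, so it is insensitive to boundary conditions and to the behavior at infinity. Recall that an $H^2$ function is $\cC^1$ on almost every line parallel to $e_1$. A zero on such a line is called \emph{simple} if $\partial_1\varphi$ does not vanish there.

\begin{theorem}\label{th:loss}
Let $\omega=J\times\omega'\subset\R^d$ be a bounded open box and $T>0$. Let $u\in\cC([0,T];L^2(\omega))$ be a distributional solution of \eqref{logNLS} in $(0,T)\times\omega$, with $\varphi\in H^2(\omega)$. Assume that $\varphi(\cdot,x')$ has a simple zero in $J$ for all $x'$ in a subset of $\omega'$ of positive measure (if $d=1$, that $\varphi$ has a simple zero in $J$). Then $u\notin L^\infty((0,T);H^{7/2}(\omega))$.
\end{theorem}

This applies to $\varphi=x_1e^{-|x|^2}$ on $\R^d$ and to $\varphi=\sin2\pi x_1$ on $\T^d$, so no $H^s$ with $s\ge\frac72$ is propagated. Compared with \cite[Theorem 2.4]{CF}, the endpoint is included and oddness is not needed. For odd data one can instead drop the assumption $\varphi'(0)\ne0$, as was expected in \cite[Remark 2.6]{CF}.

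\begin{theorem}\label{th:odd}
Let $d=1$ and let $\varphi\in H^2(\Omega)$ be odd and nonzero. The set of times $t\in\R$ such that $\Phi_t\varphi$ is $H^{7/2}$ in some neighborhood of $x=0$ is meager.
\end{theorem}

Our principal result is that nothing is lost below this threshold.

\begin{theorem}\label{th:main}
Let $\Omega=\R^d$ or $\T^d$ with $d\ge1$, let $\lambda\in\R\setminus\{0\}$ and $0\le s<\frac72$. The map $(t,\varphi)\mapsto\Phi_t\varphi$ is continuous from $\R\times H^s(\Omega)$ to $H^s(\Omega)$, and there is $C=C(d,\lambda,s)$ such that
\[ \|\Phi_t\varphi\|_{H^s}\le Ce^{C|t|}\|\varphi\|_{H^s}\qquad\text{for all }t\in\R,\ \varphi\in H^s(\Omega). \]
\end{theorem}

\begin{corollary}\label{cor:bc}
Let $\Delta_*$ be the Neumann or Dirichlet Laplacian on $(-a,a)^d$, and let $\mathcal H^s$ be the domain of $(1-\Delta_*)^{s/2}$. If $1\le s<\frac72$ and $\varphi\in\mathcal H^s$, the solution of the corresponding boundary value problem belongs to $\cC(\R;\mathcal H^s)$.
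\end{corollary}

For $d=1$, Neumann conditions and $2\le s<\frac72$, one has $\mathcal H^s=\{\varphi\in H^s(-a,a):\varphi'(\pm a)=0\}$. Thus the $H^3$ regularity obtained in \cite[Theorem 2.7]{CF} holds for all times and without any assumption on the parity or the zeros of $\varphi$.

To prove Theorem~\ref{th:main}, we estimate the second time difference $D_r^2u$, averaged in space at scale $r$. There are three ingredients.
\begin{itemize}
\item At scale $r$, the average of $D_r^2F(u)$ is a real multiple of the average of $D_r^2u$, up to errors free of logarithms. The main error is the average of $\Theta(u,D_ru)$.
\item By the equation, this error reduces to the functions $\Theta(u,\min(|D_ru|,|E_{j,r}u|))$. Their averages are $O(r^s)$ in $L^2_{t,x}$ for any $u$ of parabolic regularity $s<\frac72$. This is the content of Section~\ref{sec:toy}.
\item On $\R^d$ the function $F(u)$ need not lie in $L^2$. We correct this by a change of phase adapted to the local mass of $u$.
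\end{itemize}

\section{Non-propagation of the $H^{7/2}$ regularity}\label{sec:loss}

In this section $r>0$ is a continuous parameter, and constants may depend on the solution. The fact that a simple zero makes the nonlinearity too rough is also the mechanism of \cite{CDW,CF,PT}, where the zero is held in place by symmetry. Here we work on a time interval so short that the zero has no time to move.

\subsection{Behavior near a simple zero}

\begin{lemma}\label{lem:lower}
Under the assumptions of Theorem~\ref{th:loss}, there are a box $\omega_0\Subset\omega$ and $c>0$ such that $\|E_r^2F(\varphi)\|_{L^2(\omega_0)}\ge cr^{3/2}$ for all small $r$.
\end{lemma}

\begin{proof}
By exhaustion, the assumption on the zeros holds in a box $\omega_0=J_0\times\omega_0'\Subset\omega$. Consider a line on which $p=\varphi(\cdot,x')$ lies in $H^2(J)\subset\cC^{1,1/2}$ and has a zero $y_0\in J_0$ with $\zeta=p'(y_0)\neq0$. Then $p_r(y)=p(y_0+ry)/r=\zeta y+O(r^{1/2})$ locally uniformly, and $r^{-1}F(p(y_0+ry))=F(p_r(y))+p_r(y)\log r^2$. Finite differences of order four annihilate linear functions, so $r^{-1}(E_r^2F(p))(y_0+ry)$ converges locally uniformly to $\zeta$ times the fourth difference of $y\log y^2$ with unit step. This difference is positive for $y>2$, since $(y\log y^2)''''=4y^{-3}$. Hence $\liminf_{r\to0}r^{-3}\|E_r^2F(p)\|_{L^2(J_0)}^2>0$, and we conclude by Fatou's lemma in $x'$.
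\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:loss}]
Suppose that $u\in L^\infty((0,T);H^{7/2}(\omega))$. By weak compactness, the bound holds at every $t\in[0,T]$. Since $H^1(\omega)\subset L^{2+4/d}(\omega)$, the equation shows that $u$ is Lipschitz in time with values in $L^2(\omega)$. Then \eqref{eq:F3} and H\"older's inequality give $\|F(u(t))-F(\varphi)\|_{L^2(\omega)}\lesssim t^{19/20}$. Averaging the equation over $[0,\tau]$, we obtain
\[ \lambda F(\varphi)=B_\tau+\frac i\tau(u(\tau)-\varphi)+\frac\lambda\tau\int_0^\tau\big(F(\varphi)-F(u(t))\big)\dd t,\qquad B_\tau=\frac1\tau\int_0^\tau\Delta u\dd t. \]
After applying $E_r^2$, the last two terms are $O(r^{7/2}\tau^{-1}+\tau^{19/20})$ in $L^2(\omega_0)$. If $\tau^{3/5}\le r\le\tau^{5/9}$, this is $O(r^{3/2}\tau^{1/20})$. For small $\tau$, Lemma~\ref{lem:lower} therefore gives $\|E_r^2B_\tau\|_{L^2(\omega_0)}\gtrsim r^{3/2}$ in this whole range of $r$. Take $\chi\in\cC_c^\infty(\omega)$ equal to $1$ near $\overline{\omega_0}$. By Plancherel's theorem,
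\[ \|\chi B_\tau\|_{H^{3/2}(\R^d)}^2\gtrsim\int_0^\infty\|E_r^2(\chi B_\tau)\|_{L^2(\R^d)}^2\frac{\mathrm dr}{r^4}\gtrsim\log\frac1\tau. \]
The left-hand side is bounded as $\tau\to0$, which is a contradiction.
\end{proof}

\subsection{Odd solutions}

We need a unique continuation property. It follows from a Carleman estimate of classical type (see \cite{Isakov}), whose gain $\beta^{3/2}$ is enough to absorb the logarithm.

\begin{lemma}\label{lem:ucp}
Let $I$ be an open interval and let $u\in\cC(I;H^2_{\loc}(\R))$ solve \eqref{logNLS}. If $u(t,0)=\partial_xu(t,0)=0$ for all $t\in I$, then $u=0$ on $I\times(0,\infty)$.
\end{lemma}

\begin{proof}
Replacing $u$ by $u\mathbf 1_{x>0}$, which satisfies the same assumptions, we may suppose that $u=0$ for $x\le0$. Fix $t_0\in I$ and $\ell>0$. Take $\chi_1\in\cC^\infty_c(I)$ equal to $1$ for $|t-t_0|\le\delta$, and a smooth $\chi_2$ equal to $1$ for $x\le\ell$ and to $0$ for $x\ge\ell+1$. Set
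\[ h=\chi_1(t)\chi_2(x)u,\qquad \psi=\tfrac12(x-b)^2-K(t-t_0)^2,\qquad b=\ell+2,\quad K=b^2/\delta^2. \]
We have $e^{\beta\psi}(i\partial_t+\partial_x^2)e^{-\beta\psi}=S+A$, where
\[ S=i\partial_t+\partial_x^2+\beta^2(x-b)^2,\qquad A=-\beta\big(2(x-b)\partial_x+1+i\partial_t\psi\big) \]
are symmetric and antisymmetric respectively, and $[S,A]=-4\beta\partial_x^2+4\beta^3(x-b)^2-2K\beta$. For a test function $y$ we have $\|(S+A)y\|_{L^2}^2\ge\langle[S,A]y,y\rangle$. As $|x-b|\ge1$ on the support of $h$, a density argument gives, for large $\beta$,
\[ \beta^{3/2}\|e^{\beta\psi}h\|_{L^2(\R^2)}\le\|e^{\beta\psi}(i\partial_t+\partial_x^2)h\|_{L^2(\R^2)}. \]
Now $(i\partial_t+\partial_x^2)h-\lambda\chi_1\chi_2F(u)$ is an $L^2$ function supported in $\{\psi\le2\}$. On the support of $h$, the function $u$ is bounded and $\psi\le b^2/2$. Distinguishing whether $|u|\ge e^{-b^2\beta}$ or not, we find there $|F(u)|\lesssim\beta(|u|+e^{-b^2\beta})$. Hence
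\[ \beta^{3/2}\|e^{\beta\psi}h\|_{L^2(\R^2)}\lesssim\beta\|e^{\beta\psi}h\|_{L^2(\R^2)}+e^{2\beta}. \]
Letting $\beta\to\infty$ shows that $h=0$ where $\psi>2$. In particular $u(t_0,x)=0$ for $0\le x<\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:odd}]
The solution $u$ is odd by uniqueness. It lies in $\cC(\R;H^2(\Omega))$ by Theorem~\ref{th:main}, whose proof does not use the present section. The set under study is the union of the closed sets $Z_n=\{t:\|u(t)\|_{H^{7/2}(-1/n,1/n)}\le n\}$. Suppose that some $Z_n$ contains an open interval $I$. Applying Theorem~\ref{th:loss} from each initial time $t\in I$, we see that $\partial_xu(t,0)=0$ on $I$. By Lemma~\ref{lem:ucp} and oddness, $u$ vanishes for $t\in I$, so $\varphi=0$. Thus every $Z_n$ is nowhere dense.
\end{proof}

\section{Polynomial toy model}\label{sec:toy}

From now on we fix $s\in(2,\frac72)$ and $\gamma\in(\frac12,1)$ such that
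\begin{equation}\label{eq:gamma}
 \tfrac32+2\gamma>s,\qquad 1+\tfrac\gamma2>s-2.
\end{equation}
No equation is used in this section. For a real-valued function $q(t,x)$ we set
\begin{align*}
 \Gamma_r[q]&=\Theta\big(q,\min(|D_rq|,|E_rq|)\big),\\
 A_r[q]&=\Theta(D_rq,\delta_rD_rq)+\Theta(E_rq,\delta_rE_rq),
\end{align*}
where $\delta_rh(x)=h(x+re_1)-h(x)$. Our goal is to bound $\cM_r\Gamma_r[q]$. The auxiliary quantity $A_r$ detects the places where $\partial_tq$ or $\partial_1^2q$ degenerates. We first treat polynomials in two variables $(t,x)$, and then iterate over scales in the manner of Campanato.

\subsection{Decay estimates for polynomials}

For a rectangle $R$ in the $(t,x)$ plane, $L^2L^1(R)$ denotes the space $L^2_tL^1_x$. Let $R_0=[0,1]^2$.

\begin{lemma}\label{lem:sublevel}
Let $\alpha,c\ge1$, and let $P\in\cC^2(R_0)$ be real-valued with $\alpha\le|\partial_tP|\le2\alpha$ and $c\le|\partial_x^2P|\le2c$. Then, uniformly in $\alpha$ and $c$,
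\[ \big\||P|^{-\gamma}\mathbf 1_{|P|\le1}\big\|_{L^2L^1(R_0)}\lesssim\big\|(1+|P|)^{-1}\big\|_{L^2L^1(R_0)}. \]
\end{lemma}

\begin{proof}
We may assume that $\partial_x^2P>0$. For fixed $t$, write $p=P(t,\cdot)$ and
\[ I_1(t)=\int_{\{|p|\le1\}}|p|^{-\gamma}\dd x,\qquad I_2(t)=\int_0^1\frac{\mathrm dx}{1+|p|}. \]
If the set $\{|p|\le1\}$ is empty then $I_1(t)=0$. Otherwise, let $\kappa(t)$ be the minimum of $|p'|$ on this set, attained at a point $x_0(t)$. Note that $p$ has at most two intervals of monotonicity.

If $\kappa\ge\sqrt c$, the change of variable $y=p(x)$ gives $I_1(t)\lesssim1/\kappa$. Moreover $|p(x)|\le3$ for $|x-x_0|\le1/\kappa$, and $1/\kappa\le1$. Hence $I_1(t)\lesssim I_2(t)$.

It remains to treat the set $\mathcal B$ of times for which $\kappa<\sqrt c$, which we assume nonempty. Let $p_*(t)=\min_xP(t,x)$. Strong convexity gives $|p'|^2\ge2c(p-p_*)$ on $[0,1]$. Evaluating at $x_0$, we see that $|p_*|\le\frac32$ on $\mathcal B$. Since $\frac12<\gamma<1$, the same inequality gives
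\[ I_1(t)\le2\int_{p_*}^\infty\frac{\mathrm dy}{|y|^\gamma\sqrt{2c(y-p_*)}}\lesssim c^{-1/2}|p_*(t)|^{1/2-\gamma}. \]
The function $p_*$ is monotone, with $|p_*(t)-p_*(t')|\ge\alpha|t-t'|$. Therefore
\[ \int_{\mathcal B}I_1^2\dd t\lesssim\frac1{\alpha c}\int_{-3/2}^{3/2}|y|^{1-2\gamma}\dd y\lesssim\frac1{\alpha c}. \]
On the other hand, pick $t_0\in\mathcal B$. We have $|P|\le5$ at all points of $R_0$ such that $|t-t_0|\le1/\alpha$ and $|x-x_0(t_0)|\le c^{-1/2}$. Thus $\int_0^1I_2^2\dd t\gtrsim1/(\alpha c)$, which ends the proof.
\end{proof}

Let $\mathcal P$ be the real span of $1,x,x^2,x^3,t,tx$. For $P\in\mathcal P$ we have exactly $D_rP=r^2\partial_tP$ and $E_rP=r^2\partial_x^2P$, and both are affine functions of $x$ alone.

\begin{lemma}\label{lem:poly}
For all $P\in\mathcal P$ and $\rho\le1$,
\begin{align}
 \|A_\rho[P]\|_{L^2(R_0)}&\lesssim\rho^{7/2}\|A_1[P]\|_{L^2(R_0)},\label{eq:polyA}\\
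 \|\Gamma_\rho[P]\|_{L^2L^1(R_0)}&\lesssim\rho^{2+2\gamma}\|\Gamma_1[P]\|_{L^2L^1(R_0)}+\|A_1[P]\|_{L^2(R_0)}.\label{eq:polyG}
\end{align}
\end{lemma}

\begin{proof}
Let $\ell$ be one of the affine functions $\partial_tP$ and $\partial_x^2P$. Its contribution to $A_\rho[P]$ is $\Theta(\rho^2\ell,\rho^3\ell')$. We call $\ell$ \emph{flat} if $\max|\ell|\le2\min|\ell|$ on $[0,1]$. In that case $|\ell'|\le|\ell|$, so $\Theta(\rho^2\ell,\rho^3\ell')\le2\rho^4\Theta(\ell,\ell')$. If $\ell$ is not flat, then $\max|\ell|\le2|\ell'|$, whence
\begin{equation}\label{eq:notflat}
 |\ell|\le2|\ell'|\le6\,\Theta(\ell,\ell')\quad\text{on }[0,1],
\end{equation}
while
\[ \int_0^1\Theta(\rho^2\ell,\rho^3\ell')^2\dd x=\rho^8|\ell'|^4\int_0^1\frac{\mathrm dx}{(|\ell|+\rho|\ell'|)^2}\le2\rho^7|\ell'|^2. \]
This proves \eqref{eq:polyA}.

If one of the two functions is not flat, \eqref{eq:notflat} gives $\Gamma_\rho[P]\le\rho^2|\ell|\le6A_1[P]$. If one of them vanishes identically, then $\Gamma_\rho[P]=0$. Otherwise both are flat, and $\alpha=\min|\partial_tP|$ and $c=\min|\partial_x^2P|$ are positive. By homogeneity we may assume that $\min(\alpha,c)=1$. Then $\Gamma_1[P]\ge(1+|P|)^{-1}$ and
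\[ \Gamma_\rho[P]\le\frac{4\rho^4}{|P|+\rho^2}\le\frac{8\rho^4}{1+|P|}+4\rho^{2+2\gamma}|P|^{-\gamma}\mathbf 1_{|P|\le1}, \]
so \eqref{eq:polyG} follows from Lemma~\ref{lem:sublevel}.
\end{proof}

\subsection{Iteration over scales}

Let $r_0\le\frac12$, $T=2r_0^2$ and $\eta>0$, and define
\[ \mu(r)=r^s+\eta r^2,\qquad\text{so that}\quad\rho^s\mu(r)\le\mu(\rho r)\le\rho^2\mu(r). \]
The parameter $\eta$ only serves to make certain quantities finite a priori. Implicit constants never depend on $\eta$ or $T$.

We say that $q\in\cC([-T,T];L^2(\Omega))$ is \emph{$X$-regular} if for all $r\le r_0$ and $t_0\in[-T,T]$ there exist $q_0\in H^4(\Omega)$ and $q_1\in H^2(\Omega)$ such that
\begin{equation}\label{eq:regular}
 \|q(t)-q_0-(t-t_0)q_1\|+r^4\|\nabla^4q_0\|+r^4\|\nabla^2q_1\|\le X\mu(r)
\end{equation}
for all $t\in[-T,T]$ with $|t-t_0|\le2r^2$.

\begin{proposition}\label{prop:key}
Let $q$ be real-valued and $X$-regular, with $\sup_{|t|\le T}\|q(t)\|\le M$. Then for all $r\le r_0$ and $1\le j\le d$,
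\[ \big\|\cM_{j,r}\Theta\big(q,\min(|D_rq|,|E_{j,r}q|)\big)\big\|_{L^2((0,T)\times\Omega)}\lesssim T^{1/2}(X+r_0^{-s}M)\,\mu(r). \]
\end{proposition}

\begin{proof}
We may take $j=1$. Let $Y_r$ and $Z_r$ be the norms of $A_r[q]$ and $\cM_r\Gamma_r[q]$ in $L^2((0,T)\times\Omega)$. Fix $r\le r_0$ and split $[0,T]$ into $T/r^2$ intervals $[t_0,t_0+r^2]$. For one of them, and for $(y,x')\in\Omega$, consider the rectangles in the $(t,x_1)$ plane
\[ R=[t_0,t_0+r^2]\times[y,y+r],\qquad R^*=[t_0-r^2,t_0+r^2]\times[y-r,y+3r]. \]
Let $q_0,q_1$ be given by \eqref{eq:regular}, and freeze $x'$. Define $P\in\mathcal P$ as the Taylor polynomial of degree $3$ of $q_0$ at $y$, plus $(t-t_0)$ times the Taylor polynomial of degree $1$ of $q_1$ at $y$. For almost every $x'$ we have $\|q-P\|_{L^2(R^*)}\lesssim\mathcal E(y,x')$, where
\[ \mathcal E=\|q-q_0-(t-t_0)q_1\|_{L^2(R^*)}+r^4\|\partial_1^4q_0\|_{L^2(R^*)}+r^4\|\partial_1^2q_1\|_{L^2(R^*)}. \]
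By \eqref{eq:regular}, $\int_\Omega\mathcal E^2\dd y\dd x'\lesssim r^3X^2\mu(r)^2$. Since $\Theta$ is Lipschitz, for every $r'\le r$,
\[ \|\Gamma_{r'}[q]-\Gamma_{r'}[P]\|_{L^2(R)}+\|A_{r'}[q]-A_{r'}[P]\|_{L^2(R)}\lesssim\mathcal E. \]
We rescale Lemma~\ref{lem:poly} to $R$, and use this comparison with $r'=\rho r$ and $r'=r$. As $\|\cdot\|_{L^2L^1(R)}\le r^{1/2}\|\cdot\|_{L^2(R)}$, we get
\begin{align*}
 \|A_{\rho r}[q]\|_{L^2(R)}&\lesssim\rho^{7/2}\|A_r[q]\|_{L^2(R)}+\mathcal E,\\
 \|\Gamma_{\rho r}[q]\|_{L^2L^1(R)}&\lesssim\rho^{2+2\gamma}\|\Gamma_r[q]\|_{L^2L^1(R)}+r^{1/2}\|A_r[q]\|_{L^2(R)}+r^{1/2}\mathcal E.
\end{align*}
We square these inequalities, integrate in $(y,x')$ and sum over the time intervals. The left-hand side of the second one produces $r^2\|\cM_r\Gamma_{\rho r}[q]\|^2_{L^2((0,T)\times\Omega)}$, which is at least $r^2\rho Z_{\rho r}^2$ by \eqref{eq:bernstein}. Thus, with $C$ independent of $\rho$,
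\begin{align*}
 Y_{\rho r}&\le C\rho^{7/2}Y_r+CT^{1/2}X\mu(r),\\
 Z_{\rho r}&\le C\rho^{3/2+2\gamma}Z_r+C\rho^{-1/2}\big(Y_r+T^{1/2}X\mu(r)\big).
\end{align*}
By \eqref{eq:gamma} we can fix $\rho<1$ such that $C\rho^{3/2+2\gamma-s}\le\frac12$, and then also $C\rho^{7/2-s}\le\frac12$. For $\rho r_0<r\le r_0$ we have the trivial bound $Y_r+Z_r\lesssim T^{1/2}M\lesssim T^{1/2}r_0^{-s}M\mu(r)$. Since $\mu(\rho r)\ge\rho^s\mu(r)$, an induction on the scale gives the stated bound first for $Y_r$, and then for $Z_r$.
\end{proof}

\section{Preliminary estimates}\label{sec:prelim}

\subsection{Inequalities near the zero set}

The first lemma is in the spirit of \cite{BM,Oswald}.

\begin{lemma}\label{lem:BM}
For $h\in H^2(\Omega)$ and $1\le j\le d$,
\[ \|\Theta(h,r\partial_jh)\|\lesssim r^{1+\gamma/2}\|h\|_{H^2},\qquad\|\cM_{j,r}\Theta(h,r^2\partial_jh)\|\lesssim r^{3/2+2\gamma}\|h\|_{H^2}. \]
\end{lemma}

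\begin{proof}
Splitting into real and imaginary parts, we may assume that $h$ is real. Restrict $h$ to a unit segment $J$ parallel to $e_j$ on which it is $H^2$, and let $p\in\{1,2\}$. If $I$ is a component of $\{h'\ne0\}$ in $J$ and $N=\sup_I|h'|$, then
\[ \int_I|h'|^{p+\gamma}|h|^{-\gamma}\le N^{p+\gamma-1}\int_{h(I)}|y|^{-\gamma}\dd y\lesssim N^{p+\gamma-1}(N|I|)^{1-\gamma}\le N^p. \]
Either $h'$ vanishes at an endpoint of $I$, and then $N^p\le\int_I|h''|^p$, or $I=J$, and then $N\lesssim\|h\|_{H^2(J)}$. Summing over $I$ and using \eqref{eq:theta}, we obtain
\[ \int_J\Theta(h,\epsilon h')^p\lesssim\epsilon^{p+\gamma}\|h\|_{H^2(J)}^p\qquad\text{for all }\epsilon>0. \]
The choice $p=2$, $\epsilon=r$ gives the first estimate. The choice $p=1$, $\epsilon=r^2$ gives $\|\cM_{j,1}\Theta(h,r^2\partial_jh)\|\lesssim r^{2+2\gamma}\|h\|_{H^2}$, and we conclude by \eqref{eq:bernstein}.
\end{proof}

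The next lemma allows us to replace the logarithm by a constant on a cube.

\begin{lemma}\label{lem:log}
Let $Q\subset\R^d$ be a cube, let $h,w\in L^2(Q)$, and let $p$ be a polynomial of degree at most $3$. There exists $\kappa\in\R$ such that
\[ \avg_Q\Big(|w|\,\big|\log(|h|+|w|)-\kappa\big|\Big)\lesssim\varepsilon\coloneqq\Big(\avg_Q\big(|w|^2+|h-p|^2\big)\Big)^{1/2}. \]
\end{lemma}

\begin{proof}
We may assume that $\varepsilon>0$, and we only consider points where $w\neq0$. Set $N=\sup_Q|p|$ and $\kappa=\log(N+\varepsilon)$. The positive part of $\log(|h|+|w|)-\kappa$ is at most $(|h|+|w|)/(N+\varepsilon)$. It contributes at most $2\varepsilon$, by the Cauchy--Schwarz inequality.

We turn to the negative part. If $N\le\varepsilon$, it is at most $2\varepsilon/|w|$, and we are done. If $N>\varepsilon$, we write
\[ \frac{N+\varepsilon}{|h|+|w|}\le\frac{2N}{|p|}\Big(1+\frac{|h-p|}{|w|}\Big), \]
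so that its product with $|w|$ is at most $|w|\log(2N/|p|)+|h-p|$. The Remez inequality of \cite{BG} states that $|\{x\in Q:|p(x)|\le\delta N\}|\lesssim\delta^{1/3}|Q|$ for $0<\delta\le1$. (For complex $p$, apply it to $\Re(e^{i\theta}p)$ with a suitable $\theta$.) Hence $\avg_Q\log^2(2N/|p|)\lesssim1$, and the Cauchy--Schwarz inequality concludes.
\end{proof}

\subsection{A gauge adapted to the local mass}

Let $\varphi\in H^2(\Omega)$ be nonzero and $u(t)=\Phi_t\varphi$. We work on the time interval $[-1,1]$. With $k(x)=\exp(-\sqrt{1+|x|^2})$, define
\[ m=k*\Big(|\varphi|^2+\int_{-1}^1\big(|u|^2+|\nabla u|^2\big)\dd t\Big),\qquad\nu=\sqrt m,\qquad V=\log m. \]
Each derivative of $k$ is bounded by a multiple of $k$. Hence all derivatives of $V$ of order at least one are bounded, independently of $\varphi$. In particular, the values of $\nu$ at points within bounded distance are comparable.

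\begin{lemma}\label{lem:Lambda}
For $|t|\le1$, the function $\Lambda(t)=\nu\,(1+|u(t)|/\nu)^{1+2/d}$ satisfies $\|\Lambda(t)\|\lesssim\|\varphi\|_{H^1}$.
\end{lemma}

\begin{proof}
Clearly $\|\nu\|\lesssim\|\varphi\|_{H^1}$. For a real cutoff function $\chi$ we have $\frac{\mathrm d}{\mathrm dt}\int\chi|u|^2=2\Im\int\bar u\,\nabla\chi\cdot\nabla u$. Integrating in time, we get $\|u(t)\|_{L^2(Q)}\lesssim\inf_Q\nu$ for every unit cube $Q$. By the Gagliardo--Nirenberg inequality,
\[ \big\||u|^{1+2/d}\nu^{-2/d}\big\|_{L^2(Q)}\lesssim(\inf_Q\nu)^{-2/d}\|u\|_{L^2(Q)}^{2/d}\|u\|_{H^1(Q)}\lesssim\|u\|_{H^1(Q)}. \]
We sum the squares over a tiling of $\Omega$ by unit cubes.
\end{proof}

Our new unknown is $v=e^{i\lambda tV}u$. Multiplication by $e^{\pm i\lambda tV}$ is bounded on every $H^\sigma$ and on $B^s$, uniformly in $|t|\le1$ and in $\varphi$. The function $v$ solves
\begin{equation}\label{eq:v}
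 i\partial_tv+\Delta v=g,\qquad g\coloneqq\lambda f+L(t)v,\qquad v(0)=\varphi,
\end{equation}
where
\[ f=F(v)-Vv=\nu F(v/\nu),\qquad L(t)=2i\lambda t\,\nabla V\cdot\nabla+i\lambda t\,\Delta V+\lambda^2t^2|\nabla V|^2. \]
The first-order operator $L(t)$ is symmetric. From the definition of $\Lambda$, and from \eqref{eq:F3} with $\epsilon=\frac14$, we have the pointwise bounds
\begin{equation}\label{eq:fpoint}
 |v|+|f|+\frac{|f|^2}{|v|}\lesssim\Lambda,\qquad|f(t)-f(t')|\lesssim|v(t)-v(t')|^{3/4}\big(\Lambda(t)+\Lambda(t')\big)^{1/4}.
\end{equation}
Thus $g\in\cC([-1,1];L^2)$ with $\|g(t)\|\lesssim\|\varphi\|_{H^1}$, and $v\in\cC([-1,1];H^1)\cap\cC^1([-1,1];H^{-1})$. Kato's argument now applies without any decay assumption.

\begin{lemma}\label{lem:H2}
We have $\sup_{|t|\le1}\|v(t)\|_{H^2}\lesssim\|\varphi\|_{H^2}$.
\end{lemma}

\begin{proof}
For $0<\tau\le1$ and $-1\le t\le1-\tau$, the function $y(t)=v(t+\tau)-v(t)$ solves
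\[ i\partial_ty+\Delta y-L(t)y=\lambda\big(f(t+\tau)-f(t)\big)+\big(L(t+\tau)-L(t)\big)v(t+\tau). \]
Since $V$ is real, \eqref{eq:F0} gives $\big|\frac{\mathrm d}{\mathrm dt}\|y\|^2\big|\lesssim\|y\|^2+\tau\|\varphi\|_{H^1}\|y\|$. Duhamel's formula for \eqref{eq:v} gives $\|y(0)\|\lesssim\tau\|\varphi\|_{H^2}$. By Gronwall's lemma, $v$ is Lipschitz with values in $L^2$, with constant $O(\|\varphi\|_{H^2})$. Then \eqref{eq:v} bounds $\|\Delta v(t)\|$ for almost every $t$, hence for every $t$ by weak compactness.
\end{proof}

\subsection{Regularity of the source term}

Let $\sigma=\max(2,s-1)$. Until the end of Section~\ref{sec:apriori} we assume that
\begin{equation}\label{eq:M}
 M\coloneqq\sup_{|t|\le1}\|v(t)\|_{H^\sigma}<\infty.
\end{equation}

\begin{lemma}\label{lem:g}
For $t,t'\in[-1,1]$,
\[ \|g(t)\|_{B^{s-2}}\lesssim M,\qquad\|g(t)-g(t')\|+\|v(t)-v(t')\|_{H^1}\lesssim M|t-t'|^{(s-2)/2}. \]
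\end{lemma}

\begin{proof}
The term $Lv$ is $O(M)$ in $H^{\sigma-1}\subset B^{s-2}$. To treat $f$, fix $x$ and $j$, and denote by the index $\pm$ the values at $x\pm re_j$. Set $G(z)=F(z)-V(x)z=\nu(x)F(z/\nu(x))$ and $b=v_+-v$. Then
\begin{multline*}
 E_{j,r}f=\big[G(v+b)+G(v-b)-2G(v)\big]+\big[G(v_-)-G(v-b)\big]\\
 -\big[(E_{j,r}V)v_-+(V_+-V)(v_+-v_-)\big].
\end{multline*}
By \eqref{eq:F1}, the first bracket is $O(\Theta(v,r\partial_jv)+|b-r\partial_jv|)$. Its $L^2$ norm is $O(r^{1+\gamma/2}M)$ by Lemma~\ref{lem:BM}. Since $v_--(v-b)=E_{j,r}v$, inequality \eqref{eq:F3} shows that the second bracket is $O(|E_{j,r}v|^{3/4}(\Lambda+\Lambda_++\Lambda_-)^{1/4})$. Its norm is $O(r^{3/2}M)$ by H\"older's inequality and Lemma~\ref{lem:Lambda}. The norm of the third bracket is $O(r^2M)$. In view of \eqref{eq:gamma}, this proves the first estimate.

As $\sigma-2<s-2$, equation \eqref{eq:v} now gives $\|\partial_tv\|_{H^{\sigma-2}}\lesssim M$. Interpolating with \eqref{eq:M}, we get $\|v(t)-v(t')\|_{H^1}\lesssim M|t-t'|^{(\sigma-1)/2}$, and $\sigma-1\ge s-2$. This also controls the increments of $Lv$. Finally, \eqref{eq:fpoint} gives $\|f(t)-f(t')\|\lesssim M|t-t'|^{3/4}$, and $\frac34>\frac{s-2}2$.
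\end{proof}

\section{Energy argument}\label{sec:energy}

We keep the notations of Section~\ref{sec:prelim} and assume moreover that $\varphi\in H^s(\Omega)$. Let $T=2r_0^2$, where $r_0\le\frac12$ will be chosen later, and let $\mu(r)=r^s+\eta r^2$. We shall bound
\[ X\coloneqq M+\sup_{|t|\le T}\ \sup_r\ \frac{\|\Pi_rv(t)\|}{\mu(r)}, \]
which is finite because $\eta>0$ and $v$ is bounded in $H^2$.

\subsection{Time differences and space regularity}

\begin{lemma}\label{lem:diff}
The function $v$ is $CX$-regular for some $C\lesssim1$. Moreover, for $r\le r_0$ and $t\in[0,T]$,
\begin{gather}
 \|D_r^2v\|+\Big\|D_rv-i\sum_jE_{j,r}v+ir^2g\Big\|\lesssim X\mu(r),\label{eq:discrete}\\
 \big\|D_r^2v-(1-e^{-ir^2\Delta})^2v\big\|\lesssim Mr^s.\label{eq:duhamel}
\end{gather}
\end{lemma}

\begin{proof}
Let $U=S_rv$. Summing over dyadic frequencies, and using $2<s<4$ and Lemma~\ref{lem:g}, we have on $[-T,T]$
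\[ \|v-U\|+r^4\|\nabla^4U\|\lesssim X\mu(r),\qquad\|g-S_rg\|+r^2\|\nabla^2S_rg\|\lesssim Mr^{s-2}. \]
Since $\partial_tU=i\Delta U-iS_rg$, it follows that $r^4\|\nabla^2\partial_tU\|\lesssim X\mu(r)$. Hence, for $|t-t_0|\le2r^2$,
\[ \|\partial_tU(t)-\partial_tU(t_0)\|\le2r^2\sup\|\Delta\partial_tU\|+\|g(t)-g(t_0)\|\lesssim r^{-2}X\mu(r). \]
This gives \eqref{eq:regular} with $q_0=U(t_0)$ and $q_1=\partial_tU(t_0)$.

Take now $t_0=t\in[0,T]$, and note that $t-2r^2\ge-T$. Up to errors $O(X\mu(r))$ in $L^2$, we have $D_r^2v=0$ and $D_rv=r^2\partial_tU=ir^2\Delta U-ir^2g$. Up to the same errors, $r^2\Delta U=\sum_jE_{j,r}U=\sum_jE_{j,r}v$. This proves \eqref{eq:discrete}.

For $\tau\in\{r^2,2r^2\}$, Duhamel's formula reads
\[ v(t-\tau)=e^{-i\tau\Delta}v(t)+i\int_0^\tau e^{-i\tau'\Delta}g(t-\tau+\tau')\dd\tau'. \]
By Lemma~\ref{lem:g}, replacing $g(t-\tau+\tau')$ by $g(t)$ costs $O(Mr^s)$. Up to this error,
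\[ D_r^2v-(1-e^{-ir^2\Delta})^2v=i(e^{-ir^2\Delta}-1)\int_0^{r^2}e^{-i\tau'\Delta}g(t)\dd\tau'. \]
The Fourier multiplier on the right is bounded by $r^2\min(2,r^2|\xi|^2)$, and $\|g(t)\|_{B^{s-2}}\lesssim M$ with $0<s-2<2$. This proves \eqref{eq:duhamel}.
\end{proof}

\subsection{Properties of the nonlinear part}

Fix a nonnegative $\chi\in\cC_c^\infty(\{|x|<\frac12\})$ with integral $1$, and let $\chi_r=r^{-d}\chi(\cdot/r)$. Note that $|\widehat\chi(\xi)|\ge\cos\frac12$ for $|\xi|\le1$. If $h\ge0$, then $\chi_r*h\lesssim\avg_{Q_r(\cdot)}h$, and the latter is a translate of $\cM_{1,r}\cdots\cM_{d,r}h$. Therefore
\begin{equation}\label{eq:avg}
 \|\chi_r*h\|\lesssim\|\cM_{j,r}h\|\qquad\text{for each }j.
\end{equation}
For $r\le r_0$ and $t\in[0,T]$ we set
\[ w=D_r^2v,\qquad W=\chi_r*w,\qquad v_n=v(t-nr^2). \]

\begin{lemma}\label{lem:para}
For $t\in[0,T]$,
\[ \Big|\Im\int_\Omega\overline W\,\chi_r*D_r^2f\Big|\lesssim\big(X\mu(r)+\|\chi_r*\Theta(v,D_rv)\|\big)\|W\|. \]
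\end{lemma}

\begin{proof}
Let $b=D_rv=v_0-v_1$, so that $v_2-w=v_1-b$. Then
\[ D_r^2F(v)=\big[F(v_1+b)+F(v_1-b)-2F(v_1)\big]+\big[F(v_2)-F(v_2-w)\big]. \]
We have $\Theta(v_1,b)\le2\Theta(v_0,b)$. Thus \eqref{eq:F1} and \eqref{eq:F2} give the pointwise expansion
\[ D_r^2f=\big(2\log(|v_2|+|w|)-V\big)w+O\big(|w|+\Theta(v,D_rv)\big). \]
Fix $x$, and let $Q=Q_r(x)$ and $U=S_rv_2$. By repeated use of Poincar\'e's inequality, there is a polynomial $p$ of degree at most $3$ with $\|U-p\|_{L^2(Q)}\lesssim r^4\|\nabla^4U\|_{L^2(Q)}$. We apply Lemma~\ref{lem:log} with $h=v_2$, and use that $|V-V(x)|\lesssim1$ on $Q$. We obtain a real number $\kappa$ such that
\[ \big|\chi_r*D_r^2f(x)-(2\kappa-V(x))W(x)\big|\lesssim\varepsilon(x)+\chi_r*\Theta(v,D_rv)(x), \]
where $\varepsilon(x)^2=\avg_Q\big(|w|^2+|v_2-U|^2+r^8|\nabla^4U|^2\big)$. The real multiple of $W(x)$ disappears when we multiply by $\overline{W(x)}$ and take the imaginary part. Lastly, $\|\varepsilon\|\lesssim X\mu(r)$ by Lemma~\ref{lem:diff} and its proof.
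\end{proof}

\begin{lemma}\label{lem:error}
We have $\|\chi_r*\Theta(v,D_rv)\|_{L^2((0,T)\times\Omega)}\lesssim T^{1/2}(X+r_0^{-s}M)\mu(r)$.
\end{lemma}

\begin{proof}
By \eqref{eq:discrete}, $|D_rv|\le\sum_j|E_{j,r}v|+r^2|g|+|e|$ with $\|e(t)\|\lesssim X\mu(r)$. This inequality remains true if each $|E_{j,r}v|$ is replaced by $\min(|D_rv|,|E_{j,r}v|)$. Moreover $|g|\lesssim|f|+|v|+|\nabla v|$, and $\Theta(v,r^2f)+\Theta(v,r^2v)\lesssim r^4\Lambda$ by \eqref{eq:theta} and \eqref{eq:fpoint}. Hence
\[ \Theta(v,D_rv)\lesssim\sum_j\Theta\big(v,\min(|D_rv|,|E_{j,r}v|)\big)+\sum_j\Theta(v,r^2\partial_jv)+r^4\Lambda+|e|. \]
After convolution with $\chi_r$, the last three terms are $O(X\mu(r))$ in $L^2(\Omega)$ at each time. This follows from \eqref{eq:avg}, \eqref{eq:gamma} and Lemmas~\ref{lem:BM} and~\ref{lem:Lambda}.

For the first sum, consider the real linear forms $\ell_n(z)=\Re(e^{-in\pi/3}z)$, $n=0,1,2$. For a given $z$, at most one of them satisfies $|\ell_n(z)|<|z|/2$. So at each point there is an $n$ for which $|\ell_n(D_rv)|\ge|D_rv|/2$ and $|\ell_n(E_{j,r}v)|\ge|E_{j,r}v|/2$. With $q^{(n)}=\ell_n(v)$ we have $|q^{(n)}|\le|v|$, and therefore
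\[ \Theta\big(v,\min(|D_rv|,|E_{j,r}v|)\big)\le4\sum_{n=0}^2\Theta\big(q^{(n)},\min(|D_rq^{(n)}|,|E_{j,r}q^{(n)}|)\big). \]
Each $q^{(n)}$ is real-valued and $CX$-regular. We conclude by \eqref{eq:avg} and Proposition~\ref{prop:key}.
\end{proof}

\subsection{The a priori estimate}\label{sec:apriori}

\begin{proposition}\label{prop:apriori}
There exists $T=T(d,\lambda,s)>0$ such that, if $\varphi\in H^s(\Omega)$ and \eqref{eq:M} holds, then
\[ \sup_{|t|\le T}\|u(t)\|_{B^s}\lesssim M+\|\varphi\|_{H^s}. \]
\end{proposition}

\begin{proof}
Let $r\le r_0$ and $L_n=L(t-nr^2)$. Applying $\chi_r*D_r^2$ to \eqref{eq:v}, we find that $W\in\cC^1([0,T];H^2)$ solves
\[ i\partial_tW+\Delta W-L_0W=\lambda\,\chi_r*D_r^2f+\mathcal R, \]
where
\[ \mathcal R=[\chi_r*,L_0]w+\chi_r*\big((L_0-2L_1+L_2)v_2+2(L_1-L_0)(v_2-v_1)\big). \]
The commutator is bounded on $L^2$ uniformly in $r$, by Friedrichs' lemma. The coefficients of $L$ are polynomials in $t$. Hence, by Lemmas~\ref{lem:g} and~\ref{lem:diff},
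\[ \|\mathcal R\|\lesssim\|w\|+r^4M+r^2\|v_2-v_1\|_{H^1}\lesssim X\mu(r). \]
Since $\Delta-L_0$ is symmetric, Lemma~\ref{lem:para} gives
\[ \frac{\mathrm d}{\mathrm dt}\|W\|^2\lesssim\big(X\mu(r)+\|\chi_r*\Theta(v,D_rv)\|\big)\|W\|. \]
We integrate and use Lemma~\ref{lem:error} with the Cauchy--Schwarz inequality in time. For $t\in[0,T]$, this yields
\[ \|W(t)\|\le\|W(0)\|+CT(X+r_0^{-s}M)\mu(r). \]

By \eqref{eq:duhamel}, $W$ equals $\chi_r*(1-e^{-ir^2\Delta})^2v$ up to $O(Mr^s)$. The corresponding multiplier $\widehat\chi(r\xi)(1-e^{ir^2|\xi|^2})^2$ is $O(r^s|\xi|^s)$, and its modulus is bounded from below for $\frac12<r|\xi|\le1$. Thus
\[ \|W(0)\|\lesssim r^s(\|\varphi\|_{H^s}+M),\qquad\|\Pi_rv(t)\|\lesssim\|W(t)\|+Mr^s. \]
Altogether, for $t\in[0,T]$ and $r\le r_0$,
\[ \|\Pi_rv(t)\|\lesssim\big(\|\varphi\|_{H^s}+r_0^{-s}M+TX\big)\mu(r). \]
This bound is trivial for $r>r_0$. It also holds for $t\in[-T,0]$, because replacing $\varphi$ by $\bar\varphi$ changes $v(t)$ into $\bar v(-t)$ and leaves $m$, $M$ and $X$ unchanged. Therefore
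\[ X\le C\big(\|\varphi\|_{H^s}+r_0^{-s}M\big)+CTX, \]
with $C$ independent of $T$, $\eta$ and $\varphi$. We choose $r_0$ such that $CT\le\frac12$. As $X$ is finite, we get $X\lesssim\|\varphi\|_{H^s}+M$. Letting $\eta\to0$ bounds $v(t)$ in $B^s$, and hence $u(t)$ as well.
\end{proof}

\subsection{Proof of the main results}

The last step is a nonlinear interpolation argument, which goes back to \textsc{Tartar}~\cite{Tartar} and to \textsc{Bona} and \textsc{Scott}~\cite{BS}.

\begin{lemma}\label{lem:interp}
Assume that $\|\Phi_t\varphi\|_{B^s}\lesssim\|\varphi\|_{H^s}$ for all $\varphi\in H^s(\Omega)$ and $|t|\le T$, for some $T\in(0,1]$. Then the conclusion of Theorem~\ref{th:main} holds in $H^{s'}$ for every $0<s'<s$.
\end{lemma}

\begin{proof}
Let $\varphi\in H^{s'}$ and $|t|\le T$. Comparing $\Phi_t\varphi$ with $\Phi_tS_r\varphi$ by means of \eqref{eq:lip}, we get
\[ r^{-s'}\|\Pi_r\Phi_t\varphi\|\lesssim c_r(\varphi)\coloneqq r^{-s'}\|\varphi-S_r\varphi\|+r^{s-s'}\|S_r\varphi\|_{H^s}. \]
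By Plancherel's theorem, $\sum_rc_r(\varphi)^2\lesssim\|\varphi\|_{H^{s'}}^2$, so $\|\Phi_t\varphi\|_{H^{s'}}\lesssim\|\varphi\|_{H^{s'}}$. Since each $c_r$ is a seminorm, the series converges uniformly on compact subsets of $H^{s'}$. Together with the continuity of the flow in $L^2$, this gives its continuity from $[-T,T]\times H^{s'}$ to $H^{s'}$. We then iterate, using the group property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The case $s=0$ is contained in Theorem~\ref{th:cauchy}. We first apply Proposition~\ref{prop:apriori} with $s=3$. Then $\sigma=2$, and $M\lesssim\|\varphi\|_{H^2}$ by Lemma~\ref{lem:H2}. Lemma~\ref{lem:interp} proves the theorem for all exponents below $3$. Next, let $3<s<\frac72$. Then $\sigma=s-1<3$, so $M\lesssim\|\varphi\|_{H^{s-1}}$ by the previous step. Proposition~\ref{prop:apriori} and Lemma~\ref{lem:interp} prove the theorem for all exponents below $s$, and $s$ can be taken arbitrarily close to $\frac72$.
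\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bc}]
After a translation and a parabolic rescaling, which only modifies $\lambda$, the domain is $(0,\frac12)^d$. Cosine (respectively sine) series identify $\mathcal H^s$ with the functions of $H^s(\T^d)$ which are even (respectively odd) in each variable. They also identify the $\mathcal H^1$ solutions of the boundary value problem with the $H^1(\T^d)$ solutions having this symmetry. The flow on $\T^d$ preserves the symmetry by uniqueness, so Theorem~\ref{th:main} applies.
\end{proof}

\section{Conclusion and perspectives}\label{sec:conclusion}

On $\R^d$ and $\T^d$, and for $s\ge0$, equation \eqref{logNLS} propagates $H^s$ regularity if and only if $s<\frac72$. The following points are not settled by our arguments.

\begin{itemize}
\item The profile $x^3\log|x|$ attached to a simple zero lies locally in $B^{7/2}_{2,\infty}$. Is this space preserved by the flow? Proposition~\ref{prop:key} needs a strict inequality on $s$.
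\item We used translation invariance, and reflections for the boundary. Curved boundaries and manifolds require further work, and so does propagation for solutions which do not vanish at infinity.
\item The exponential bound of Theorem~\ref{th:main} is far from the logarithmic growth of low Sobolev norms found in \cite{CG} in the defocusing case. The true growth rate for $1<s<\frac72$ remains to be determined.
\item Section~\ref{sec:toy} does not involve the nonlinearity. An analogous estimate might close the gap left in \cite{PT} for power nonlinearities with $1<p<\frac32$.
\end{itemize}

\end{document}
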